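# Optimal vertex-connectivity decomposition: Ω(k/log n) disjoint dominating trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Censor-Hillel, Ghaffari and Kuhn compute a *fractional* packing of dominating trees of size $\Omega(k/\log n)$ in an $n$-vertex graph of vertex connectivity $k$. For vertex-disjoint trees the best known bound was $\Omega(k/\log^2 n)$, even for existence. We obtain $\Omega(k/\log n)$ vertex-disjoint dominating trees, which is optimal. We do so within their bounds of $\tilde O(\min\{D+\sqrt n,\,n/k\})$ distributed rounds and $\tilde O(m)$ sequential time. We also show that, for an absolute constant $c>0$ and every $t\le ck/\log n$, the vertices can be partitioned into $t$ dominating sets that each induce an $\Omega(k/t)$-connected subgraph.

## 1. Introduction

Throughout, $G=(V,E)$ is a connected simple graph with $n$ vertices, $m$ edges, diameter $D$ and vertex connectivity $k$. We write $N[v]$ for the closed neighbourhood of $v$.

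A *connected dominating set* (CDS) is a set that meets every $N[v]$ and induces a connected subgraph. Every superset of a CDS is a CDS. A *dominating tree* is a subtree of $G$ whose vertex set is dominating.

In the V-CONGEST model, each vertex sends one $O(\log n)$-bit message per round, the same to all its neighbours. The notation $\tilde O$ hides powers of $\log n$, and "with high probability" means with probability $1-O(1/n)$.

### Previous results

Censor-Hillel, Ghaffari and Kuhn [1] proved that $G$ has a fractional packing of dominating trees of size $\Omega(k/\log n)$; see also [4]. They also obtained $\Omega(k/\log^5 n)$ vertex-disjoint dominating trees. For $k\le n/4$, they constructed graphs in which even fractional packings have size $O(1+k/\log n)$.

The main theorems of their paper *Distributed Connectivity Decomposition* [2, Theorems 1.1 and 1.2] compute a fractional packing of size $\Omega(k/\log n)$, with trees of diameter $\tilde O(n/k)$. Their algorithm takes $\tilde O(\min\{D+\sqrt n,n/k\})$ rounds of V-CONGEST, or $\tilde O(m)$ sequential time.

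Censor-Hillel, Ghaffari, Giakkoupis, Haeupler and Kuhn [3] raised the number of disjoint trees to $\Omega(k/\log^2 n)$. To my knowledge this is the best previous bound for general graphs. Draganić and Krivelevich [5] settled the pseudorandom case and asked whether the general upper bound $O(k/\log n)$ can be attained.

### New results

**Theorem 1.** There is a randomized algorithm that, without knowing $k$, finds with high probability $\Omega(k/\log n)$ pairwise **vertex-disjoint** dominating trees, each of diameter $O(n\log n/k)$. It runs in $\tilde O(\min\{D+\sqrt n,n/k\})$ rounds of V-CONGEST, or in $\tilde O(m)$ sequential time.

This strengthens both main theorems of [2] and answers the question in [5]. By the examples in [1], the number of trees is optimal up to a constant factor.

Call $S\subseteq V$ *$r$-robust* if $S\setminus Y$ is a CDS of $G$ whenever $|Y|\le r$. Then $G[S]$ is $r$-connected, and every vertex of $G$ has at least $r$ neighbours in $S$.

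**Theorem 2.** Let $t,r$ be positive integers with $k\ge 10^6\,t\max\{r,\ln n\}$. Then $V$ can be partitioned into $t$ sets that are all $r$-robust. Such a partition can be found with high probability in polynomial time.

Both terms in the hypothesis are needed, up to constants. The logarithmic term is forced by the examples in [1]. The term $tr$ is forced because an $r$-robust set contains more than $r$ vertices of every vertex cut.

Taking $r=\lceil\ln n\rceil$ answers the first open problem in [2, Section 6]. That problem asks for a decomposition into subgraphs that each provide logarithmic vertex connectivity while preserving the total connectivity up to a constant factor.

Theorem 1 has two further consequences.

- By the reduction in [2, Section 1.4.1], every $k$-connected graph has $\Omega(k/\log n)$ independent spanning trees at any prescribed root. The previous general bound towards the Itai–Zehavi conjecture, which predicts $k$ such trees, was $\Omega(k/\log^2 n)$; see [5].
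- No graph has more than $k+1$ disjoint CDSs, so Theorem 1 gives an $O(\log n)$-approximation to the maximum number of disjoint CDSs.

### Method

Colouring the vertices independently with $t$ colours does not work. In two cliques joined by a matching of size $k$, each colour receives only $k/t^2$ whole matching edges in expectation.

We instead let some vertices *copy* the colour of a random neighbour. The main new ingredient, Lemma 3, gives one copying distribution per vertex that serves all cuts at once. The fast algorithm does not compute these distributions. It uses only their existence, which shows that a certain packing problem has a logarithmic amount of slack.

Several ideas come from earlier work. Cheriyan and Salavatipour [8] combined the element-connectivity reduction with random colouring to pack Steiner trees. Chuzhoy and Khanna [9] used random terminal sets to pass from vertex connectivity to element connectivity. Exposure in layers and merging components by matchings are from [1, 2]. Random thinning is a known way to prove robustness; see, for example, [14]. The multiplicative-weights step follows [12].

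## 2. Cited tools

**(T1) Sparse certificates** (Nagamochi and Ibaraki [10]). Every $k$-connected graph has a $k$-connected spanning subgraph that is a union of $k$ forests. It can be found in polynomial time.

Given a set $T$ of *terminals*, paths are *element-disjoint* if they share no edge and no nonterminal vertex.

**(T2) Reduction lemma** (Hind and Oellermann [6]; see also [7]). Suppose every two terminals are joined by $k$ element-disjoint paths. Let $e$ be an edge between two nonterminals. Then deleting $e$ or contracting $e$ preserves this property.

The remaining tools are needed only for Theorem 1.

**(T3) Cut counting** (Karger and Stein [11]). Suppose a multigraph on at most $n$ vertices has minimum cut $\mu>0$. For each positive integer $j$, it has at most $n^{2j}$ cuts of size at most $j\mu$.

**(T4) Aggregation** ([2, Theorem B.2], after Thurimella and Kutten–Peleg). Suppose each vertex knows its incident edges in a subgraph whose components have diameter at most $D'$, and holds an $O(\log n)$-bit value. In $\tilde O(\min\{D',D+\sqrt n\})$ rounds of V-CONGEST, each vertex can learn the minimum, or the maximum, of the values in its component.

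**(T5) Random priorities** (Luby; Métivier et al. [13]). Order the vertices of a graph uniformly at random. Delete every local maximum together with its neighbours. In expectation, at least half of the edges disappear.

## 3. Bounded weights that cross every cut

For $x:V\times V\to\mathbb R_{\ge0}$, write $x(X,Y)=\sum_{b\in X,\,a\in Y}x(b,a)$.

**Lemma 3.** Let $k\ge2$. There is a function $x:V\times V\to\mathbb R_{\ge0}$, supported on adjacent pairs, with the following properties.

1. For every $b\in V$, we have $x(b,V)\le 1/2$.
2. For every partition $V=L\cup Z\cup R$ with $|Z|\le k/2$ and $|L|,|R|\ge k/2$,
$$x(L,R)+x(R,L)\ge k/160.$$

*Proof.* Let $G_0$ be the subgraph given by (T1). Orienting its $k$ forests towards roots gives an orientation of $G_0$ with out-degrees at most $k$.

Fix $T\subseteq V$. By Menger's theorem, every two terminals are joined in $G_0$ by $k$ element-disjoint paths. Apply (T2) repeatedly, by a fixed rule, until no edge joins two nonterminals. After a contraction we keep just one edge from each parallel class. This is harmless because such edges have a nonterminal end.

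The contracted edges form a forest $F_T$ on $V\setminus T$. (If $|T|\le1$, take $F_T$ to have no edges.) Let $G_T$ consist of $F_T$ and all edges of $G_0$ that meet $T$.

In the reduced graph, each nonterminal represents a tree of $F_T$ and lies on at most one path of any element-disjoint family. Routing through these trees shows that every two terminals are joined by $k$ element-disjoint paths in $G_T$.

Now put each vertex in $T$ independently with probability $1/k$. Root each tree of $F_T$ by a fixed rule, and define
$$y(b,a)=\Pr[a\text{ is the parent of }b\text{ in }F_T]+\frac2k\,\mathbf 1[b\to a\text{ in }G_0].\tag{1}$$
Then $y(b,V)\le3$. An edge meets $T$ with probability at most $2/k$, so
$$\Pr[ab\in E(G_T)]\le y(a,b)+y(b,a).$$

Consider a partition as in property 2. The events $T\cap Z=\emptyset$, $T\cap L\ne\emptyset$ and $T\cap R\neq\emptyset$ are independent. All three hold with probability at least
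$$\tfrac12(1-e^{-1/2})^2>\tfrac1{13}.$$
When they do, take $k$ element-disjoint paths in $G_T$ from a terminal in $L$ to a terminal in $R$. Since $Z$ contains no terminal, at most $k/2$ of these paths meet $Z$. Each of the others contains an edge between $L$ and $R$, and these edges are distinct.

Taking expectations gives $y(L,R)+y(R,L)\ge k/26$. Set $x=y/6$. ∎

We fix this function $x$ for the rest of the paper.

## 4. A sampling lemma

Let $0<p\le1/2$ and $1/4\le\beta\le1/2$. The following experiment produces disjoint sets $A,B$ and a subset $P_0\subseteq A$.

- Each vertex independently lies in $P_0$ with probability $p/2$, in $A\setminus P_0$ with probability $p/2$, in $B$ with probability $\beta$, and otherwise in none of these sets.
- Each ordered pair $(b,a)$ is *marked* with probability $x(b,a)$, independently of everything else.

If $P_0$ dominates $G$, let $h(v)$ be the first vertex of $N[v]\cap P_0$ in a fixed order of $V$. Let $\Gamma$ be obtained from $G[A]$ by adding the edge $\{h(b),a\}$ for each marked pair $(b,a)\in B\times A$. The experiment *succeeds* if $P_0$ dominates $G$ and $\Gamma$ is connected.

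**Lemma 4.** The experiment fails with probability at most $3n\,e^{-pk/20000}$.

*Proof.* The minimum degree of $G$ is at least $k$, so $P_0$ fails to dominate with probability at most $ne^{-pk/2}$. From now on, condition on a dominating $P_0$.

**Layers.** Let $s=\lfloor pk/2\rfloor$. Refine the original experiment so that $A\setminus P_0$ contains disjoint layers $Q_1,\dots,Q_s$, and each vertex has unconditional probability $1/k$ of lying in each layer. Put $P_j=P_0\cup Q_1\cup\dots\cup Q_j$.

Call $(b,a)$ *open* if it is marked and $b\in A\cup B$. Let $\Gamma_j$ be obtained from $G[P_j]$ by adding $\{h(b),a\}$ for each open pair $(b,a)$ with $a\in P_j$.

If $\Gamma_s$ is connected, then so is $\Gamma$. Indeed, an edge of $\Gamma_s$ that is missing from $\Gamma$ comes from a pair $(b,a)$ with $b\in A$. Its ends are then connected through $b$ in $G[A]$. Also, every vertex of $A\setminus P_s$ has a neighbour in $P_0$.

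**Conditioning.** The *history at time $j$* consists of $P_0,\dots,P_j$ and the set of open pairs in $V\times P_j$. It determines $\Gamma_j$. For $j<s$ we claim the following.

- **(a)** Given the history, the vertices outside $P_j$ lie in $Q_{j+1}$ independently, each with probability at least $1/(2k)$.
- **(b)** Given the history and $Q_{j+1}$, the vertices outside $P_{j+1}$ lie in $B$ independently, each with probability at least $1/8$. The marks on $V\times(V\setminus P_j)$ are independent of these choices and retain their original distribution.

To prove this, associate with each vertex $b$ its *type* (the set or layer containing it) and the marks on $\{b\}\times V$. These data are independent for different vertices. In both (a) and (b), the conditioning event is an intersection of events $\mathcal E_b$, where $\mathcal E_b$ involves only the type of $b$ and the marks on $\{b\}\times P_j$. This gives all the independence assertions.

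For the probability bounds, let $\tau$ be the type $Q_{j+1}$ in (a), and the type $B$ in (b). There are two cases for a vertex $b$.

- If the history contains an open pair $(b,a)$, then $\mathcal E_b$ specifies the marks on $\{b\}\times P_j$, and separately restricts the type of $b$ to a set containing $\tau$. Hence $\Pr[\tau\mid\mathcal E_b]\ge\Pr[\tau]$.
- Otherwise, $\mathcal E_b$ contains the event that $b$ has type $\tau$ and no pair in $\{b\}\times P_j$ is marked. Hence $\Pr[\tau\mid\mathcal E_b]\ge\Pr[\tau](1-x(b,V))\ge\Pr[\tau]/2$.

This proves (a) and (b).

**The boundary of a component.** Fix a history at time $j<s$ and a component $C\neq P_j$ of $\Gamma_j$. Every set $N[v]\cap P_j$ is nonempty, so the following sets partition $V$:
$$L_0=\{v:N[v]\cap P_j\subseteq C\},\qquad R_0=\{v:N[v]\cap C=\emptyset\},\qquad Z_0=V\setminus(L_0\cup R_0).$$
Since $G[P_j]\subseteq\Gamma_j$, we have $C\subseteq L_0$ and $P_j\setminus C\subseteq R_0$. Moreover,
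$$N[C]\subseteq L_0\cup Z_0,\qquad N[P_j\setminus C]\subseteq R_0\cup Z_0.$$
It follows that $L_0\cup Z_0$ and $R_0\cup Z_0$ each have more than $k$ vertices. It also follows that no edge between $L_0$ and $R_0$ has an end in $P_j$.

Define
$$f(a)=\begin{cases}1,&a\in Z_0,\\ \min\{1,x(R_0,a)\},&a\in L_0,\\ \min\{1,x(L_0,a)\},&a\in R_0,\end{cases}$$
and write $f(X)=\sum_{a\in X}f(a)$. Then $f$ vanishes on $P_j$. We claim that
$$f(V)\ge k/160.\tag{2}$$
Let $Z=\{a:f(a)=1\}$, which contains $Z_0$. If $|Z|>k/2$, then (2) is immediate. Otherwise $L=L_0\setminus Z$ and $R=R_0\setminus Z$ each have at least $k/2$ vertices. Lemma 3 then gives $f(V)\ge x(R,L)+x(L,R)\ge k/160$.

**Merging.** Say that $C$ *merges* if $\Gamma_{j+1}$ connects it to $P_j\setminus C$. Write $Q=Q_{j+1}$. With the history still fixed, we show that
$$\Pr[C\text{ does not merge}\mid Q]\le e^{-f(Q)/12}.\tag{3}$$

If $Q$ meets $Z_0$, then $C$ merges. If $G$ has an edge $ab$ with $a\in Q\cap L_0$ and $b\in Q\cap R_0$, then $C$ merges along the path $h(a),a,b,h(b)$. So assume that neither occurs.

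Put $g(b)=x(b,Q\cap R_0)$ for $b\in L_0$, and $g(b)=x(b,Q\cap L_0)$ for $b\in R_0$. Then $\sum_b g(b)\ge f(Q)$ and $g(b)\le1/2$. Also, $g(b)>0$ implies $b\notin P_{j+1}$.

Consider the event that $b\in B$ and that $(b,a)$ is marked for some $a\in Q$ on the side opposite to $b$. By (b), these events are independent for different $b$, and the event for $b$ has probability at least
$$\tfrac18\bigl(1-e^{-g(b)}\bigr)\ge g(b)/12.$$
Here we used $1-e^{-z}\ge z/(1+z)$. If the event occurs, then $h(b),a,h(a)$ is a path in $\Gamma_{j+1}$ with one end in $C$ and the other in $P_j\setminus C$. This proves (3).

Now average (3) over $Q$. Using (a), (2) and $1-e^{-f(a)/12}\ge f(a)/13$, we get
$$\Pr[C\text{ does not merge}]\le\prod_{a\notin P_j}\Bigl(1-\frac{f(a)}{26k}\Bigr)\le e^{-1/4160}\le1-\frac1{5000}.$$

**Counting components.** Let $N_j$ be the number of components of $\Gamma_j$. New vertices create no new components, because they have neighbours in $P_0$. The number of components therefore falls by at least half the number that merge. Thus
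$$\mathbb E[N_{j+1}-1\mid\text{history at time }j]\le(1-10^{-4})(N_j-1).$$
By Markov's inequality,
$$\Pr[N_s>1]\le ne^{-s/10^4}\le2ne^{-pk/20000}.$$
Adding the probability that $P_0$ fails to dominate proves the lemma. ∎

## 5. Proof of Theorem 2

Both theorems start from the following **random $t$-colouring**. Each vertex independently joins $B$ with probability $1/2$, and otherwise joins one of $A_1,\dots,A_t$ uniformly at random.

Independently, each vertex $b$ chooses at most one neighbour $\sigma(b)$, with $\Pr[\sigma(b)=a]=x(b,a)$. Define the pairwise disjoint sets
$$S_i=A_i\cup\{b\in B:\sigma(b)\in A_i\}.$$

Fix $i$. Let $W$ contain each vertex independently with probability $1/2$, and put $A'=A_i\cap W$ and $B'=B\cap W$. These sets are distributed as in Section 4, with $p=1/(4t)$ and $\beta=1/4$. When that experiment succeeds, the set
$$A'\cup\{b\in B':(b,a)\text{ is marked for some }a\in A'\}\tag{4}$$
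is a CDS, since each added edge $\{h(b),a\}$ can be routed through $b$.

Given $A'$ and $B'$, each $b\in B'$ belongs to (4) independently, with probability at most $x(b,A')$. The events $\sigma(b)\in A'$ are also independent, have probability exactly $x(b,A')$, and imply $b\in S_i\cap W$. We can therefore couple the two experiments so that $S_i\cap W$ contains (4). By Lemma 4,
$$\Pr[S_i\cap W\text{ is not a CDS}]\le3n\,e^{-k/(80000t)}.$$

Suppose $S_i$ is not $r$-robust, as witnessed by a set $Y$ with $|Y|\le r$. With conditional probability at least $2^{-r}$, the set $W$ avoids $Y$. In that case $S_i\cap W$ is a subset of $S_i\setminus Y$, and so is not a CDS. Consequently,
$$\Pr[\text{some }S_i\text{ is not }r\text{-robust}]\le t\,2^r\cdot3n\,e^{-12.5\max\{r,\ln n\}}\le n^{-9}.$$
Adding all unused vertices to $S_1$ gives the partition.

It remains to sample $\sigma(b)$ in polynomial time. Following (1), choose among these mutually exclusive options:

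- With probability $1/6$, draw a fresh set $T$, construct $F_T$ using maximum flows, and take the parent of $b$ if it has one.
- Take each out-neighbour of $b$ in $G_0$ with probability $1/(3k)$.
- With the remaining probability, leave $\sigma(b)$ undefined. ∎

## 6. Proof of Theorem 1

Set
$$\ell=\lceil\log_2n\rceil,\qquad\gamma=320\ell,\qquad\rho=5\ell(2\ell+1),\qquad K=20\rho\ell^2.$$
In Sections 6.1–6.3 we assume that we are given a positive integer $t\le k/(10^8\ell)$. Section 6.4 removes this assumption.

The algorithm draws the random $t$-colouring $B,A_1,\dots,A_t$. A *link* is a path $a,b,a'$ in $G$ with $b\in B$ and with $a,a'$ in the same class $A_i$. We call $b$ its *owner*.

For a multiset $F$ of links, let $\Lambda(F)$ be the disjoint union of the graphs $G[A_i]$, with an edge $aa'$ added for each link $a,b,a'$ in $F$. A component of $\Lambda(F)$ is *unfinished* if it is not an entire class $A_i$. Let $u(F)$ be the number of unfinished components.

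Our goal is a set $F$ with $u(F)=0$ in which no two links have the same owner.

### 6.1 Logarithmic slack

For $H\subseteq B$, let $F^H$ be the set of all links whose owners lie outside $H$.

**Lemma 5.** With probability at least $1-n^{-9}$, every $A_i$ dominates $G$ and
$$u(F^H)\le|H|/\gamma\qquad\text{for all }H\subseteq B.\tag{5}$$

*Proof.* For the analysis, let $P_0^i$ contain each vertex of $A_i$ independently with probability $1/2$. Then $(P_0^i,A_i,B)$ is distributed as in Section 4, with $p=1/(2t)$ and $\beta=1/2$. When $P_0^i$ dominates, let $h_i$ be the corresponding map $h$.

For $C\subseteq A_i$, let $w_i(C)$ be the sum of $x(b,a)$ over the pairs $(b,a)\in B\times A_i$ for which exactly one of $a$ and $h_i(b)$ lies in $C$.

Call $i$ *bad* if $P_0^i$ does not dominate, or if $w_i(C)\le\gamma$ for some nonempty proper subset $C\subset A_i$ that is a union of components of $G[A_i]$. Badness does not depend on the marks.

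If $i$ is bad, then the experiment of Section 4 fails with conditional probability at least $4^{-\gamma}$. In the first case it fails surely. In the second case it fails whenever none of the pairs counted by $w_i(C)$ is marked. This has probability at least $4^{-\gamma}$, because $1-z\ge4^{-z}$ for $0\le z\le1/2$. Lemma 4 now gives
$$\Pr[\text{some }i\text{ is bad}]\le t\,4^\gamma\cdot3n\,e^{-k/(40000t)}\le3n^2e^{444\ell-2500\ell}\le n^{-9}.$$

Suppose no $i$ is bad, and fix $H$. Every unfinished component $C\subseteq A_i$ of $\Lambda(F^H)$ has $w_i(C)>\gamma$. Each pair $(b,a)$ contributing to $w_i(C)$ has $b\in H$, since otherwise the link $h_i(b),b,a$ would belong to $F^H$ and leave $C$. Each pair contributes to at most two components, both in the class of $a$. Hence
$$\gamma\,u(F^H)\le2x(H,V)\le|H|.\qquad∎$$

From now on assume the conclusion of Lemma 5. The function $x$ is not used again.

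### 6.2 Connecting all classes at low cost

Suppose each $b\in B$ has a *level* $\lambda_b\in\{0,\dots,2\ell\}$. The procedure **Connect** starts with $F=\emptyset$ and runs stages $j=0,\dots,2\ell$. Stage $j$ repeats the following *phase* $5\ell$ times.

1. Form a bipartite graph between the vertices $b\in B$ with $\lambda_b\le j$ and the components of $\Lambda(F)$. Join $b$ to $C$ if $G$ contains a link with owner $b$ and exactly one end in $C$.
2. Compute a maximal matching $M$ in this bipartite graph.
3. For each $(b,C)\in M$, add one such link to $F$.

**Lemma 6.** The output satisfies $u(F)=0$. If $b$ owns $d_b$ links of $F$, then $d_b\le\rho$ and
$$\sum_{b\in B}2^{\lambda_b}d_b\le\frac4\gamma\sum_{b\in B}2^{\lambda_b}.$$

*Proof.* There are $\rho$ phases, and each adds at most one link per owner. So $d_b\le\rho$.

Let $H_j=\{b:\lambda_b>j\}$, so that $H_{-1}=B$ and $H_{2\ell}=\emptyset$. Consider a phase of stage $j$ that starts with $u$ unfinished components. Let $H$ consist of $H_j$ and the owners matched by $M$.

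By maximality, every link leaving an unmatched unfinished component has its owner in $H$. Such a component is therefore a union of unfinished components of $\Lambda(F^H)$. By (5),
$$u-|M|\le\frac{|H_j|+|M|}{\gamma},\qquad\text{and so}\qquad |M|\ge\frac12\Bigl(u-\frac{|H_j|}\gamma\Bigr).$$

Every matched component merges with another component, so $u$ falls by at least $|M|/2$. Thus the new value of $u-|H_j|/\gamma$ is at most $3/4$ times the old value. At the end of the stage,
$$u-|H_j|/\gamma\le n(3/4)^{5\ell}<1/n\le1/\gamma.$$
The left side is an integer multiple of $1/\gamma$, so stage $j$ ends with $u\le|H_j|/\gamma$. In particular, the last stage ends with $u=0$.

Stage $j$ starts with $u\le|H_{j-1}|/\gamma$; for $j=0$ this is (5) with $H=B$. Each phase adds at most twice as many links as the decrease in $u$. So stage $j$ adds at most $2|H_{j-1}|/\gamma$ links, all with owners of level at most $j$. Therefore
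$$\sum_b2^{\lambda_b}d_b\le\frac2\gamma\sum_{j=0}^{2\ell}2^j\,|\{b:\lambda_b\ge j\}|\le\frac4\gamma\sum_b2^{\lambda_b}.\qquad∎$$

### 6.3 Balancing and rounding

**Balancing.** Call Connect $K$ times. Let $z_b$ be the number of links owned by $b$ in the outputs so far, counted with multiplicity. Each call uses the levels
$$\lambda_b=\min\{2\ell,\lfloor z_b/\rho\rfloor\}.$$

We claim that $z_b\le2\ell\rho$ throughout. Let $\Phi=\sum_{b\in B}2^{z_b/\rho}$, which is initially at most $n$. While the claim holds, we have $2^{\lambda_b}\le2^{z_b/\rho}\le2^{\lambda_b+1}$. Also $2^{d/\rho}\le1+d/\rho$ for $0\le d\le\rho$. By Lemma 6, the next call increases $\Phi$ by at most
$$\frac2\rho\sum_b2^{\lambda_b}d_b\le\frac{8}{\rho\gamma}\,\Phi.$$
Inductively, after each of the $K$ calls,
$$\Phi\le ne^{8K/(\rho\gamma)}=ne^{\ell/2}\le2^{2\ell}.$$
This implies the claim.

**Rounding.** Put $q=1/(2\ell\rho)$, so that $qz_b\le1$ and $qK=10\ell$. Each $b\in B$ independently selects **at most one** of its $z_b$ links, choosing each with probability $q$. Let $F^*$ be the set of selected links.

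Fix $i$. Consider the multigraph whose vertices are the components of $G[A_i]$ and whose edges are the class-$i$ links from all $K$ outputs. If it has one vertex, the class is already connected. Otherwise its minimum cut $\mu$ is at least $K$, since each output connects it.

Suppose a cut contains $c$ links, of which $b$ owns $c_b$. The probability that none is selected is
$$\prod_b(1-qc_b)\le e^{-qc}.$$
Group the cuts by size into the intervals $[j\mu,(j+1)\mu)$. By (T3), the probability that some cut has no selected link is at most
$$\sum_{j\ge1}n^{2(j+1)}e^{-10\ell j}\le\sum_{j\ge1}n^{2-8j}\le2n^{-6}.$$
Hence $u(F^*)=0$ with probability at least $1-2n^{-5}$.

**Output.** Let $G^*$ be the subgraph of $G$ formed by the graphs $G[A_i]$ and the selected links, each taken as a path of length two. Each owner selects at most one link. So when $u(F^*)=0$, the graph $G^*$ has exactly $t$ components, one containing each dominating set $A_i$. A spanning forest of $G^*$ then consists of $t$ vertex-disjoint dominating trees.

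No edge of $G^*$ joins two vertices of $B$, so the $i$th tree has diameter at most $2|A_i|$. By a Chernoff bound, with probability at least $1-n^{-9}$,
$$\max_i|A_i|=O(n/t+\log n).\tag{6}$$

### 6.4 Unknown connectivity

Try the powers of two $t$ in $[2,n]$ in decreasing order. The procedure is well defined for every $t$ if an owner with $z_b>2\ell\rho$ selects nothing. The number of phases is fixed, and the probability bound for (6) holds for every $t$.

Accept a trial if every closed neighbourhood contains all $t$ colours and $G^*$ has exactly $t$ components. An accepted trial gives a valid packing. Stop at the first accepted trial. If there is none, output a breadth-first search tree of $G$.

If $k\ge2\cdot10^8\ell$, then one of the candidate values lies in the interval
$$\Bigl(\frac{k}{2\cdot10^8\ell},\ \frac{k}{10^8\ell}\Bigr].$$
With high probability the algorithm stops at or before this value. If $k<2\cdot10^8\ell$, then one tree suffices.

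In both cases, with high probability every executed trial has $t=\Omega(k/\log n)$. This gives the claimed number of trees and, by (6), their diameter.

### 6.5 Implementation

A connected graph of minimum degree at least $k$ has $D=O(n/k)$. We can therefore afford to build a breadth-first search tree and use it to compute global sums, including $n$.

**Aggregating over components.** During one call of Connect, each vertex owns at most $\rho$ links of $F$. Let each vertex simulate $\rho$ copies of itself, where copies of equal or adjacent vertices are adjacent. This virtual network has $\rho n$ vertices and diameter $D$. One round on it costs $\rho$ real rounds.

Represent each coloured vertex by its first copy, and route each link of $F$ through a private copy of its owner. The components of $\Lambda(F)$ then correspond to components of a subgraph of the virtual network. By (6), they have diameter $O(n/t+\log n)=\tilde O(n/k)$. By (T4), one aggregation over all of them takes
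$$\tilde O(\min\{D+\sqrt n,\ n/k\})$$
rounds.

**One phase.** Each coloured vertex learns the least identifier in its component and broadcasts it together with its colour. Each owner then knows its edges in the bipartite graph of step 1.

We find the maximal matching as in [2, Appendix B.3], by repeating the following step. Each unmatched owner gives random $O(\log n)$-bit priorities to its edges to unmatched components, and broadcasts its highest-priority edge as a proposal. Each component accepts its best proposal using one aggregation, and its vertices announce the result.

With high probability all priorities are distinct. The accepted edges form a matching that includes every edge whose priority exceeds those of all adjacent remaining edges. By (T5), applied to the line graph, the expected number of adjacent pairs of remaining edges at least halves in each repetition. Isolated remaining edges are matched at once. So $O(\log n)$ repetitions give a maximal matching with probability at least $1-n^{-9}$. Each matched owner then broadcasts the two ends of its new link.

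**Total cost.** Updating levels and selecting links are local operations. The acceptance test needs one aggregation and $O(1)$ global sums. A spanning forest of $G^*$ needs $O(\log n)$ aggregations, by Borůvka's algorithm.

There are $O(\log n)$ trials, each with $K\rho=\log^{O(1)}n$ phases. Thus the whole algorithm consists of polylogarithmically many neighbour broadcasts, aggregations and global sums. It takes $\tilde O(\min\{D+\sqrt n,n/k\})$ rounds.

Sequentially, each of these operations and its accompanying local computation takes $\tilde O(m)$ time, by scanning adjacency lists and using graph search. The total time is $\tilde O(m)$. A union bound over the failure events above completes the proof of Theorem 1. ∎

## 7. What remains open

The constants have not been optimized, and the best leading constant in the bound $\Omega(k/\log n)$ remains unknown. The gap between the round complexity and the lower bound $\tilde\Omega(D+\sqrt{n/k})$ of [2] also remains.
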